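\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand\vmax{\overline{v}}
\newcommand\E{\mathbb{E}}
\newcommand\Rmin{\underline{R}}

\begin{document}

\title{A Pooling Proof That The Seller's Valuation Is A Maxmin Reserve Price}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a second-price auction with at least two bidders whose values are iid. The seller knows their mean and a bound on either the values or their variance. Suzdaltsev (2020) proved that her worst-case expected revenue is maximized by a reserve price equal to her own valuation. We give a short, elementary proof that covers both settings at once. Facing any reserve price, Nature can pool the lowest values of any feasible distribution so that the reserve earns no more than the seller's valuation would have earned, as a reserve, before the pooling. No worst-case distribution has to be found. The argument applies to every set of distributions closed under mean-preserving contractions.
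\end{abstract}

Keywords: Robust auctions; Reserve price; Maxmin revenue; Pooling

JEL codes: D44, D82

\section{Introduction}

A seller who knows the distribution of bidders' values typically gains by setting a reserve price above her own valuation $c$. \citet{suz} showed that this gain disappears if she knows only the mean and a bound on the values or on their variance, and ranks reserve prices by their worst-case revenue. With any number $n\geq2$ of iid bidders, the reserve $c$ is then optimal.

His proof treats the two settings separately. In each, it solves Nature's problem at the reserve $c$ by minimizing a nonconvex Lagrangian. It then builds a family of ``threat'' distributions for the other reserves and differentiates revenue along this family. Under the variance bound, the family is defined only implicitly, by a system of three equations.

In this paper we prove the same result without solving any optimization problem. Take a reserve $r$ and \emph{any} feasible distribution. Pool its lowest values, going up until their average reaches $r$. The new distribution is feasible, since pooling keeps the mean and reduces dispersion. Now compare the reserve $r$ after pooling with the reserve $c$ before it. If all bidders are in the pool, the reserve $r$ blocks the sale. If two or more are outside the pool, they set the price and the reserve is irrelevant. If exactly one is outside, she pays $r$. But with the reserve $c$ she would have paid at least the value of a pooled rival, and that value averages $r$. So the reserve $r$ gains nothing in any of the three cases. Section \ref{proof} adds only the notation needed to handle atoms.

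\subsection{Related literature}

The theorem is due to \citet{suz}; our references to its statement and proof are to the arXiv version. We keep his plan of answering each reserve with a distribution that is bad enough, though not necessarily worst. He notes that \citet{heli} use a similar technique for unknown correlation. The difference here is that the threat is obtained from an arbitrary feasible distribution, which removes the need to know the maxmin revenue.

Pooling types until their mean reaches a decision threshold is a standard device in information design \citep{kg}. The pool we use is the one by which Nature answers a posted price in the single-buyer model of \citet{lm}. The view of a rival's bid as a random reserve is also familiar; see \citet{dry}, who relate it to the theorem of \citet{bk}. Our contribution is the revenue comparison in section \ref{second}, which to our knowledge is new. It needs a rival, as it must: with one buyer, the maxmin price exceeds the seller's cost \citep{carrasco}.

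Other work changes the game. \citet{btc} allow random reserves when the mean and a bound on values are known and $c=0$, and construct a saddle point. For $n\geq3$ and a high enough mean their optimal reserve is zero, which gives another proof of that special case of the theorem. \citet{bctyz} study a seller who knows expected order statistics instead of moments. In \citet{cy}, Nature moves first and the seller responds with an optimal auction. We use no result from any of these papers.

\subsection{Organization of the paper}

Section \ref{model} fixes notation. Section \ref{result} contains the theorem, its complete proof and an example. Section \ref{other} records what the same argument gives for other sets of distributions, and section \ref{concl} closes with two variants of the model.

\section{The model}\label{model}

One object is sold by a second-price auction with reserve $r\geq0$ to $n\geq2$ bidders, who bid their values. The values $v=(v_1,\dots,v_n)$ are independent draws from a distribution $F$ on $[0,\infty)$, which may have atoms. We write $v_{(1)}\geq v_{(2)}$ for the two highest values. The seller values the object at $c\geq 0$. As in \citet{suz}, a sale requires a bid strictly above the reserve, so her payoff is
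\[
\pi_r(v)=
\begin{cases}
c, & v_{(1)}\leq r;\\
\max\{r,v_{(2)}\}, & v_{(1)}>r.
\end{cases}
\]
In particular,
\begin{equation}\label{pic}
\pi_c(v)=\max\{c,v_{(2)}\}.
\end{equation}
We call $R(F,r)=\E\,\pi_r(v)$ the expected revenue.

The seller knows only that $F$ belongs to a set $\Delta$. Given a mean $m>c$, the two sets of interest are
\begin{itemize}
\item $\Delta_1(m,\vmax)$, the distributions on $[0,\vmax]$ with mean $m$, where $\vmax>m$;
\item $\Delta_2(m,\sigma^2)$, the distributions on $[0,\infty)$ with mean $m$ and variance at most $\sigma^2$.
\end{itemize}
The \emph{guarantee} of a reserve $r$ is $\Rmin(r)=\inf_{F\in\Delta}R(F,r)$. We think of $F$ as chosen by Nature after it sees $r$. A reserve is \emph{maxmin} if it maximizes $\Rmin$ on $[0,\infty)$.

\section{Known mean and upper bound on values or variance}\label{result}

\subsection{The result}

The following statement combines Theorems 1 and 2 of \citet{suz}.

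\begin{theorem}[\textbf{Main result}]\label{main}
Let $\Delta=\Delta_1(m,\vmax)$ or $\Delta=\Delta_2(m,\sigma^2)$. Then $\Rmin(r)\leq\Rmin(c)$ for every $r\geq0$. That is, $c$ is a maxmin reserve price.
\end{theorem}

\subsection{The proof}\label{proof}

Fix $r\geq0$ and $F\in\Delta$. We construct a distribution $\hat F\in\Delta$ in the first step, and show in the second that
\begin{equation}\label{key}
R(\hat F,r)\leq R(F,c).
\end{equation}
This gives $\Rmin(r)\leq R(F,c)$, and the theorem follows by taking the infimum over $F$.

\subsubsection{First step}

Write $v_i=Q(u_i)$, where $Q$ is the nondecreasing quantile function of $F$ and the $u_i$ are independent and uniform on $(0,1)$. The function
\[
I(t)=\int_0^t\bigl(Q(u)-r\bigr)\,du
\]
is continuous and $I(0)=0$, so there is a largest $q\in[0,1]$ with $I(q)\leq0$. Call bidder $i$ \emph{low} if $u_i\leq q$ and \emph{high} otherwise. Then:
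\begin{itemize}
\item[(a)] A high bidder's value is at least that of any low bidder. It also exceeds $r$, because $0<I(u)\leq u\,(Q(u)-r)$ for $u>q$.
\item[(b)] If $q>0$, a low bidder's mean value is $\mu=r+I(q)/q\leq r$. If also $q<1$, then $I(q)=0$ by continuity, so $\mu=r$.
\end{itemize}
Let $\hat v_i=\mu$ if $i$ is low and $\hat v_i=v_i$ if $i$ is high. The $\hat v_i$ are iid; call their distribution $\hat F$. Since $\hat v_i=\E[v_i\mid\max\{u_i,q\}]$ is a conditional expectation of $v_i$, it has the same mean, obeys the same upper and lower bounds, and has no greater variance. Hence $\hat F\in\Delta$.

\subsubsection{Second step}\label{second}

Condition on the set $H$ of high bidders, considering only realizations of positive probability. By (a) and (b), $\hat v_i>r$ exactly when $i\in H$.

\medskip
\textbf{Case 1.} \emph{No bidder is high.} There is no sale, so $\pi_r(\hat v)=c$.

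\medskip
\textbf{Case 2.} \emph{At least two bidders are high.} By (a), the two highest values are unchanged and exceed $r$, so $\pi_r(\hat v)=v_{(2)}$.

\medskip
\textbf{Case 3.} \emph{Exactly one bidder is high.} Then $\pi_r(\hat v)=r$. Since $n\geq2$, some bidder $j$ is low, and so $0<q<1$. We have $v_j\leq v_{(2)}$ by (a). By independence and (b),
\[
r=\E[v_j\mid H]\leq\E[v_{(2)}\mid H].
\]

\medskip
In every case $\E[\pi_r(\hat v)\mid H]\leq\E[\max\{c,v_{(2)}\}\mid H]$. Averaging over $H$ and using \eqref{pic} gives \eqref{key}. This proves theorem \ref{main}.\hfill$\square$

\subsection{Example: $n=2$}

Let $F$ be uniform on $[0,1]$, $c=0$ and $r=1/4$. Against $F$ itself the reserve is useful: $R(F,r)=3/8>1/3=R(F,c)$. Here $q=1/2$, so Nature moves all values below $1/2$ to the point $1/4$. The conditional revenues are as follows.
\begin{center}
\begin{tabular}{cccc}
High bidders & Probability & Reserve $r$ under $\hat F$ & Reserve $c$ under $F$\\ \hline
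0 & $1/4$ & $0$ & $1/6$\\
1 & $1/2$ & $1/4$ & $1/4$\\
2 & $1/4$ & $2/3$ & $2/3$
\end{tabular}
\end{center}
Thus $R(\hat F,r)=7/24<1/3$.

\section{Other sets of distributions}\label{other}

The proof used only one property of $\Delta$. Say that $\Delta$ is \emph{closed under pooling} if, for every $F\in\Delta$ and $q\in(0,1]$, replacing the quantile function of $F$ on $(0,q]$ by its average there gives another member of $\Delta$. Every set closed under mean-preserving contractions has this property.

By Jensen's inequality, one example is a known mean together with any collection of bounds $\E\,\varphi_k(v_i)\leq b_k$ with $\varphi_k$ convex. This includes upper bounds on higher moments and on the mean absolute deviation. Another is the set of distributions of a bidder's posterior mean, when the prior is known and Nature chooses an experiment that each bidder runs independently on her own value.

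\begin{proposition}\label{shape}
Let $\Delta$ be a nonempty set of distributions on $[0,\infty)$ with finite means that is closed under pooling. Then $\Rmin$ is nondecreasing on $[0,c]$ and nonincreasing on $[c,\infty)$. Hence the maxmin reserve prices form an interval containing $c$.
\end{proposition}

\begin{proof}
Let $r<s\leq c$. If $v_{(1)}\leq s$, then $\pi_r(v)\leq c=\pi_s(v)$. Otherwise $\pi_r(v)=\max\{r,v_{(2)}\}\leq\pi_s(v)$. So $\Rmin(r)\leq\Rmin(s)$.

Now let $c\leq s<r$, take $F\in\Delta$, and construct $\hat F\in\Delta$ for the reserve $r$ as in section \ref{proof}. We always have $\pi_s(v)\geq c$. If some bidder is high, then $v_{(1)}>r>s$, so also $\pi_s(v)\geq v_{(2)}$. The three cases of section \ref{second} therefore give $R(\hat F,r)\leq R(F,s)$, and again $\Rmin(r)\leq\Rmin(s)$.
\end{proof}

\section{Conclusion}\label{concl}

The seller's valuation is a maxmin reserve because Nature can make a losing bid worth, on average, as much as any reserve the seller collects. Since the proof never identifies a worst case, it does not compute the maxmin revenue or decide when the maxmin reserve is unique. For those separate questions we refer to \citet{suz}.

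We end by checking that theorem \ref{main} survives two changes to the model.

\begin{itemize}
\item \textbf{Variance known exactly.} \citet{suz} observes that the result persists when the variance must equal $\sigma^2$. In fact, this restriction does not change the guarantee of any reserve. Take $F\in\Delta_2(m,\sigma^2)$ with variance $\tau^2<\sigma^2$, and $\varepsilon\in(0,1)$. Let $K$ be the distribution on two points, one of them $0$, with mean $m$ and variance $\tau^2+(\sigma^2-\tau^2)/\varepsilon$. Then $F_\varepsilon=(1-\varepsilon)F+\varepsilon K$ has mean $m$ and variance $\sigma^2$. The probability that some bidder draws from $K$ is at most $n\varepsilon$. Each value has mean $m$ whichever component it comes from, and $0\leq\pi_r(v)\leq c+\sum_i v_i$. Hence
\[
R(F_\varepsilon,r)\leq R(F,r)+n\varepsilon(c+nm),
\]
and letting $\varepsilon\to0$ proves the claim.

\item \textbf{Bids equal to the reserve.} Suppose such bids are accepted, and call the resulting payoff $\pi_r^+$. For $r\leq c$ we have $\pi^+_r\leq\pi_c$, with equality at $r=c$. For $c\leq s<r$ we have $\pi_r^+\leq\pi_s+(r-s)$, as one sees by separating $v_{(1)}<r$ from $v_{(1)}\geq r$. By theorem \ref{main}, the new guarantee of $r$ is then at most $\Rmin(c)+(r-s)$. Letting $s\uparrow r$ shows that $c$ remains maxmin.
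\end{itemize}

\end{document}
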